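\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sS}{\mathsf S}
\newcommand{\sN}{\mathsf N}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Positive entropy and trimmed Birkhoff sums]{Positive entropy forces the iterated logarithm threshold for trimmed Birkhoff sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Birkhoff sums of a non-negative observable whose tail is regularly varying with index in $(-1,0)$. Kesseb\"ohmer and Schindler proved that, in the presence of a spectral gap, a strong law of large numbers holds once the $b_n$ largest terms are deleted, provided that $b_n/\log\log n\to\infty$. We show that positive entropy makes this condition necessary, for non-decreasing $(b_n)$ and almost every position of the singularity. No mixing is assumed. The result covers every ergodic absolutely continuous measure of positive entropy of a $C^2$ diffeomorphism, and every ergodic measure of positive entropy of a piecewise monotone interval map. In the same generality we show that Kiefer's laws of the iterated logarithm for independent points, with their sharp constants, are lower bounds for the fluctuations of the number of visits to a ball of measure $(\log n)^{o(1)}/n$.
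\end{abstract}
\maketitle

\section{Introduction and statement of main results}
Let $T$ be an ergodic measure preserving transformation of a probability space $(\Omega,\mu)$ and write $\sS_n\chi\coloneqq\sum_{t=0}^{n-1}\chi\circ T^t$. If $\chi\geq0$ is not integrable, Birkhoff's theorem has no direct substitute: by a theorem of Aaronson \cite{Aa}, no sequence of constants $(d_n)$ satisfies $\sS_n\chi/d_n\to1$ almost surely (a.s.). The usual remedy is trimming. Let $\sS_n^b\chi$ be what remains of $\sS_n\chi$ when its $b$ largest terms are deleted. The basic problem is to decide how large $b_n=o(n)$ has to be for a \emph{trimmed strong law}
\begin{equation}\label{eq:law}
\lim_{n\to\infty}\frac{\sS_n^{b_n}\chi}{d_n}=1\quad\text{a.s.}
\end{equation}
We are concerned with the case in which $\mu(\chi>t)$ is regularly varying with index $-\alpha$, where $0<\alpha<1$. The norming sequence is then
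\begin{equation}\label{eq:dn}
d_n\coloneqq\frac{\alpha}{1-\alpha}\,b_nf_n,\qquad f_n\coloneqq\inf\{t\colon\mu(\chi>t)\leq b_n/n\}.
\end{equation}

For independent summands the answer is classical. Haeusler and Mason \cite{HM} proved a law of the iterated logarithm which, for sufficiently regular $(b_n)$ with $b_n/\log\log n\to\infty$, gives \eqref{eq:law} with a relative error of order $\sqrt{\log\log n/b_n}$. Haeusler \cite{Ha} showed that \eqref{eq:law} fails if $b_n\sim c\log\log n$.

In dynamics, trimming was first used for tails of index $-1$, by Diamond and Vaaler \cite{DV} for continued fractions and by Aaronson and Nakada \cite{AN} for $\psi$-mixing processes. For $\alpha<1$, Kesseb\"ohmer and Schindler \cite{KS1,KS2} proved that $b_n/\log\log n\to\infty$ implies \eqref{eq:law} under their Property $\mathfrak D$, which consists of a spectral gap and norm bounds for the truncations and level sets of $\chi$. Auer and Liu \cite{AL} treated smooth systems that are exponentially mixing of all orders, assuming $b_n/(\log n)^\epsilon\to\infty$ for some $\epsilon>0$.

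These are sufficient conditions, and their quality is judged by comparison with the independent case. The comparison says nothing about a given system, since dependence can help. Auer and Schindler \cite{AS}, who pose the problem of the smallest trimming sequence explicitly, showed that over a rotation of bounded type the observable $x^{-1/\alpha}$ satisfies \eqref{eq:law} for \emph{every} monotone $b_n\to\infty$ with $b_n=o(n)$. This leaves open whether a chaotic system can also do better than an independent sequence.

We prove that it cannot, at almost every position of the singularity. Here ``chaotic'' means only that the entropy is positive. The systems considered may have eigenfunctions, zero Lyapunov exponents or arbitrarily slow decay of correlations.

The closest earlier result in spirit is the law of series of Downarowicz and Lacroix \cite{DL}. It states that in an ergodic finite-valued process of positive entropy, the distribution function of the normalized hitting time of most long cylinders is at most $1-\mathrm e^{-t}+o(1)$. This is a distributional statement with no rate. By contrast, \eqref{eq:law} is decided by events whose probabilities are negative powers of $\log n$, and one has to show that they recur along almost every orbit. Under rapid mixing, events of this size have been handled for the related problem of eventually always hitting targets, see \cite{KKR,HKKP}. Our results may be viewed as an almost sure form of the law of series.

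\subsection{Basic setting}
We write $\lambda$ for Lebesgue measure on $\mathbb R^D$, $|\cdot|$ for the maximum norm and $B(z,r)$ for its closed balls. The following property is stated in coordinates. In Section \ref{sec:examples} we reduce it to positivity of entropy for two large classes of systems.

\begin{Def}[Property $\mathfrak E$]
Let $\Omega\subset[0,1)^D$ be a Borel set and $T\colon\Omega\to\Omega$ a Borel map. We say that $(\Omega,T,\mu)$ has Property $\mathfrak E$ if the following hold.
\begin{itemize}
\item $\mu$ is an ergodic $T$-invariant probability measure, absolutely continuous with respect to $\lambda$.
\item $T$ is differentiable (along $\Omega$) at $\mu$-a.e.\ point, and there is a measurable $\Lambda\geq1$ with $\int\log\Lambda\dd\mu<\infty$ such that $|Tx-Ty|\leq\Lambda(x)|x-y|$ for all $x,y\in\Omega$.
\item The entropy $h\coloneqq h_\mu(T)$ is positive and
\begin{equation}\label{eq:pesin}
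h\geq\lim_{m\to\infty}\frac1m\int\log\mathsf J_m\dd\mu,
\end{equation}
where $\mathsf J_m(x)$ is the product of those singular values of the derivative of $T^m$ at $x$ which exceed $1$.
\end{itemize}
\end{Def}
The limit in \eqref{eq:pesin} is the sum of the positive Lyapunov exponents, so \eqref{eq:pesin} is one half of Pesin's entropy formula.

\begin{Def}
A family of convex subsets of $\mathbb R^D$ is \emph{regular at $z$} if there is $C$ such that $A\subset B(z,C\mu(A)^{1/D})$ for each of its members $A$. An observable $\chi\colon\Omega\to[0,\infty]$ has a \emph{regular singularity at $z$} if $\mu(\chi>t)$ is regularly varying with index $-\alpha\in(-1,0)$ and, for large $t$, we have $\{\chi>t\}=\Omega\cap A_t$ with a decreasing family $(A_t)$ that is regular at $z$.
\end{Def}

\subsection{Results for trimmed sums}
Our first main theorem is the converse of the strong law of \cite{KS1}.

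\begin{thm}\label{thm:nec}
Let $(\Omega,T,\mu)$ have Property $\mathfrak E$. Let $(b_n)$ be a non-decreasing sequence of positive integers with $b_n=o(n)$ and
\[
\liminf_{n\to\infty}\frac{b_n}{\log\log n}<\infty.
\]
Then for $\mu$-a.e.\ $z$, every $\chi$ with a regular singularity at $z$, and every positive sequence $(c_n)$ with $\liminf c_n/d_n>0$, we have
\[
\mu\Big(\lim_{n\to\infty}\sS_n^{b_n}\chi/c_n=1\Big)=0.
\]
\end{thm}

Just above the threshold a strong law may hold, but it cannot converge faster than it does for independent summands.

\begin{thm}\label{thm:rate}
Let $(\Omega,T,\mu)$ have Property $\mathfrak E$. Let $(b_n)$ be any sequence of positive integers with $\log b_n=o(\log\log n)$ and put $\sigma_n\coloneqq\min\{1,\sqrt{\log\log n/b_n}\}$. Then for $\mu$-a.e.\ $z$, and all $\chi$ and $(c_n)$ as in Theorem \ref{thm:nec},
\[
\limsup_{n\to\infty}\frac1{\sigma_n}\left|\frac{\sS_n^{b_n}\chi}{c_n}-1\right|>0\quad\text{a.s.}
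\]
\end{thm}

\begin{Rem}
Irrational rotations satisfy all of Property $\mathfrak E$ except $h>0$. The result of \cite{AS} quoted above holds, by translation, at every position of the singularity. Hence positivity of entropy cannot be dropped. The exceptional set of points $z$ in our theorems may depend on $(b_n)$, but not on $\chi$ or $(c_n)$. We make no claim about norming sequences of smaller order than $d_n$.
\end{Rem}

\subsection{Results for visits to small sets}
For the number of visits $\sN_n(A)\coloneqq\sS_n\one_A$ we obtain sharp constants. Put
\[
I(\gamma)\coloneqq\gamma\log\gamma-\gamma+1,
\]
and for $c>0$ let $\gamma_c^-<1<\gamma_c^+$ be the endpoints of the interval $\{\gamma>0\colon cI(\gamma)<1\}$.

\begin{thm}\label{thm:visits}
Let $(\Omega,T,\mu)$ have Property $\mathfrak E$ and let $b_n\geq1$ satisfy $\log b_n=o(\log\log n)$. Then for $\mu$-a.e.\ $z$ the following holds for every sequence $(A_n)$ that is regular at $z$ and for which $a_n\coloneqq n\mu(A_n)$ stays within constant factors of $b_n$.
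\begin{enumerate}[label=(\alph*)]
\item If $a_n/\log\log n\to\infty$, then
\[
\limsup_{n\to\infty}\frac{|\sN_n(A_n)-a_n|}{\sqrt{2a_n\log\log n}}\geq1\quad\text{a.s.}
\]
\item If $a_n\sim c\log\log n$, then $\liminf\sN_n(A_n)/a_n\leq\gamma_c^-$ a.s. If moreover $\sN_n(A_n)/a_n\to1$ in measure, then also $\limsup\sN_n(A_n)/a_n\geq\gamma_c^+$ a.s.
\end{enumerate}
\end{thm}

For independent uniform points and $A_n=[0,a_n/n]$, with $a_n$ increasing and $a_n/n$ decreasing, all three inequalities are equalities. This is due to Kiefer \cite{Ki}, see also \cite{DM}. In this range, therefore, independent points are as evenly distributed as positive entropy allows.

\subsection{Examples: Diffeomorphisms and interval maps}\label{sec:examples}
In the next two propositions, ``the theorems apply'' means that a change of coordinates turns the system into one with Property $\mathfrak E$ and turns the sets named into a regular family.

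\begin{Prop}\label{prop:smooth}
Let $T$ be a $C^2$ diffeomorphism of a closed Riemannian manifold of dimension $D$, and let $\mu$ be an ergodic absolutely continuous invariant probability measure of positive entropy. Then for $\mu$-a.e.\ $z$ the theorems apply to the small geodesic balls about $z$.
\end{Prop}

In dimension one neither smoothness nor absolute continuity is needed.

\begin{Prop}\label{prop:interval}
Let $\mu$ be an ergodic invariant probability measure of positive entropy of a Borel map $T\colon[0,1]\to[0,1]$. Suppose that $T$ is strictly monotone on each member of a finite or countable partition (mod $\mu$) $\mathcal I$ into intervals, with $H_\mu(\mathcal I)<\infty$. Then the theorems apply to the intervals whose closure contains $z$.
\end{Prop}

For $\chi_z\coloneqq\dist(\cdot,z)^{-D/\alpha}$ in Proposition \ref{prop:smooth} and $\mu$-a.e.\ $z$, the Lebesgue differentiation theorem shows that $d_n$ is asymptotic to a positive multiple of $n^{1/\alpha}b_n^{1-1/\alpha}$. Theorem \ref{thm:nec} thus gives the following.

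\begin{Cor}
Let $\mu$ be an ergodic absolutely continuous invariant probability measure of a $C^2$ diffeomorphism of a closed manifold, let $0<\alpha<1$, and let $b_n=o(n)$ be non-decreasing positive integers. Suppose that for a set of points $z$ of positive $\mu$-measure, $\sS_n^{b_n}\chi_z/(n^{1/\alpha}b_n^{1-1/\alpha})$ converges a.s.\ to a positive constant. Then either $b_n/\log\log n\to\infty$ or the entropy is zero.
\end{Cor}

\begin{Rem}
For the doubling map or the Gauss map with $\chi(x)=|x-z|^{-1/\alpha}$, both \cite{KS1} and Proposition \ref{prop:interval} apply. So for a non-decreasing $b_n=o(n)$, the law \eqref{eq:law} holds for a.e.\ $z$ if and only if $b_n/\log\log n\to\infty$. Exponentially mixing $C^2$ diffeomorphisms with a smooth measure have positive entropy by \cite{DKR}. For none of them, therefore, can the condition in \cite{AL} be weakened beyond $b_n/\log\log n\to\infty$.
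\end{Rem}

\section{Main ideas of proofs}

\subsection{An amplification principle}
For a Poisson process with about $\beta$ points, multiplying the number of points by $\gamma$ has probability about $\mathrm e^{-\beta I(\gamma)}$. Along geometrically spaced times this happens infinitely often (i.o.) if $\beta I(\gamma)<\log\log n$. All our theorems follow from the next proposition, which says that under Property $\mathfrak E$ any behaviour of non-negligible probability is amplified by such a factor $\gamma$ infinitely often.

We put $n_s\coloneqq2^{Ds}$, and for an infinite set $\mathcal K\subset\mathbb N$ we let
\[
\mathcal N\coloneqq\{n_s\colon K<s\leq2K\text{ for some }K\in\mathcal K\}.
\]
Whenever a factor $\gamma>0$ is given, $\succeq$ stands for $\geq$ if $\gamma\geq1$ and for $\leq$ if $\gamma<1$.

\begin{Prop}\label{prop:amp}
Let $(\Omega,T,\mu)$ have Property $\mathfrak E$, let $n$ run through $\mathcal N$, and let $b_n\geq1$ satisfy $\log b_n=o(\log\log n)$. Then $\mu$-a.e.\ $z$ has the following property. Let $C\in\mathbb N$ and $\epsilon\in(0,1)$, and suppose that for all large $n$ we are given
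\begin{enumerate}[label=(\roman*)]
\item a family $\mathcal A_n$ of at most $Cb_n^C$ convex subsets of $B(z,(Cb_n^C/n)^{1/D})$, one of which, $A_n$, lies in $B(z,(Cb_n/n)^{1/D})$;
\item at most $Cb_n^C$ pairs $(\varphi_{n,i},\theta_{n,i})$, where $\theta_{n,i}\in\mathbb R$ and $\varphi_{n,i}$ is a non-negative linear combination of indicators of sets in $\mathcal A_n$ with $\varphi_{n,i}\geq1$ on $A_n$;
\item numbers $0\leq m_n\leq\beta_n\leq Cb_n$ and $0<\gamma_n\leq C$ with $\beta_nI(\gamma_n)\leq(1-\epsilon)\log\log n$.
\end{enumerate}
With $\succeq$ determined by $\gamma_n$, put
\begin{align*}
E_n&\coloneqq\{m_n\leq\sN_n(A_n)\leq\beta_n\}\cap\bigcup_i\{\sS_n\varphi_{n,i}\succeq\theta_{n,i}\},\\
F_n&\coloneqq\bigcup_i\{\sS_n\varphi_{n,i}\succeq\theta_{n,i}+(\gamma_n-1)(m_n-\epsilon b_n)\}.
\end{align*}
Then every measurable $G$ with $\liminf\mu(G\cap E_n)>0$ satisfies $\mu(G\cap\{F_n\text{ i.o.}\})>0$.
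\end{Prop}

\subsection{Sketch of proof}
We consider the $K$ scales $K<s\leq2K$ together, so that $\log\log n_s=\log K+O(1)$. At each scale the orbit of length $n_s$ is cut into $K^{o(1)}$ blocks. There are three steps.

First, \emph{finiteness} of the entropy makes the blocks almost independent. Their mutual information per unit time telescopes over the scales, so it is at most $K^{-1+o(1)}$ at most scales. After conditioning on a small amount of information about each block, the joint law of their visits to a small cube about $z$ is then within relative entropy $K^{-1+o(1)}$ of a product measure. This error is smaller than the probabilities $K^{-1+\kappa}$ that we have to detect.

Second, \emph{positivity} of the entropy shows that the conditioning has not destroyed the randomness. Almost all relevant visits are made by blocks that were conditionally unlikely to come near $z$. These blocks behave like the points of a Poisson process, so their number can be multiplied by $\gamma$ at the Poisson price.

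Third, the conditioning includes the whole first block, which determines what happened at all much earlier scales. A conditional Borel--Cantelli argument then shows that the amplification takes place at one of the $K$ scales.

\subsection{Comments about the method of proof}
Reducing correlations by conditioning on a few coordinates is the wringing method of Dueck and Ahlswede \cite{Du,Ah}, known elsewhere as pinning \cite{Mo,RT}. Austin \cite{Au} developed it for the mutual information of many variables. We apply it with small cubes of the phase space in the role of coordinates. The count of cubes in Lemma \ref{lem:fine}(c) is the one behind Ruelle's inequality \cite{Ru}. The idea that positive entropy excludes an overly regular pattern of rare events comes from \cite{DL}, although our proof does not use their results.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains two lemmas on entropy and one on independent random variables. Proposition \ref{prop:amp} is proved in Sections \ref{sec:decouple}--\ref{sec:amp}. We deduce the theorems in Sections \ref{sec:pfvisits} and \ref{sec:pftrim} and treat the examples in Section \ref{sec:pfex}.

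\section{Preliminary statements}\label{sec:prelim}
We write $H$ for Shannon entropy and $\KL$ for relative entropy, both with natural logarithms. Besides their chain rules we use that $\KL$ dominates the squared Hellinger distance. In particular, for every event $E$,
\begin{equation}\label{eq:hell}
\big(\sqrt{\PP(E)}-\sqrt{\QQ(E)}\big)^2\leq\KL(\PP\,\|\,\QQ).
\end{equation}
Property $\mathfrak E$ is assumed from here until Section \ref{sec:pfex}.

\subsection{Entropy of fine partitions}
Let $\cP_s$ be the partition of $[0,1)^D$ into half-open dyadic cubes of side $2^{-s}$, called cubes of \emph{level} $s$, and let $\cP_s(x)$ be the cube containing $x$. Put $\Lambda_m\coloneqq\prod_{t<m}\Lambda\circ T^t$. Let $N_m^{r,s}(x)$ be the number of cubes of level $r$ that meet $T^m(\Omega\cap\cP_s(x))$. This set lies in $B(T^mx,2^{-s}\Lambda_m(x))$, so
\begin{equation}\label{eq:count}
H(T^{-m}\cP_r\mid\cP_s)\leq\int\log N_m^{r,s}\dd\mu,\qquad N_m^{r,s}\leq\big(4\max\{1,2^{r-s}\Lambda_m\}\big)^D.
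\end{equation}
In particular
\begin{equation}\label{eq:finite}
h=\lim_{s\to\infty}h_\mu(T,\cP_s)\leq\sup_sH(T^{-1}\cP_s\mid\cP_s)<\infty.
\end{equation}

\begin{lemma}\label{lem:fine}
Fix $L>\int\log_2\Lambda\dd\mu$.
\begin{enumerate}[label=(\alph*)]
\item If $m\to\infty$ and $Lm\leq k\leq s$, then $H(T^{-m}\cP_{s-k}\mid\cP_s)=o(m)$.
\item If $s\to\infty$ and $1\leq m=o(s)$, then $h_\mu(T^m,\cP_s)\geq m(h-o(1))$.
\item For each $\delta>0$ there are $m_0$ and $s_0$ such that for all $s\geq s_0$ and all multiples $m$ of $m_0$ there is a Markov kernel $q$ on $\cP_s$ for which $\iota(x)\coloneqq-\log q(\cP_s(x),\cP_s(T^mx))$ satisfies $\int(\iota-mh)^+\dd\mu\leq\delta m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:count} the entropy is at most $D\log4+D\int(\log\Lambda_m-Lm\log2)^+\dd\mu$. This is $o(m)$ by the $L^1$ ergodic theorem.

(b) Fix $r$. Comparing $\cP_s$ with $\bigvee_{t<m}T^{-t}\cP_r$ gives
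\[
h_\mu(T^m,\cP_s)\geq m\,h_\mu(T,\cP_r)-\sum_{t<m}H(T^{-t}\cP_r\mid\cP_s).
\]
We always have $N_t^{r,s}\leq2^{Dr}$. Moreover $N_t^{r,s}(x)=1$ unless $\Lambda_m(x)>2^{s/2}$ or $T^tx$ is within $2^{-s/2}$ of a face of a cube of level $r$. The first event has measure $O(m/s)$ by Markov's inequality. The measure of the second does not depend on $t$ and tends to $0$. So the sum is $o(m)$, and we let $r\to\infty$.

(c) Suppose that $T^{m_0}$ is differentiable at $x$. Then $T^{m_0}(\Omega\cap\cP_s(x))$ lies within $o(2^{-s})$ of an ellipsoid whose semi-axes are $\sqrt D\,2^{-s}$ times the singular values of the derivative. Hence $\limsup_sN_{m_0}^{s,s}(x)\leq c_D\mathsf J_{m_0}(x)$, where $c_D\geq1$ depends only on $D$. By the domination in \eqref{eq:count} and Fatou's lemma,
\[
\limsup_{s\to\infty}\int(\log N_{m_0}^{s,s}-m_0h)^+\dd\mu\leq\log c_D+\int(\log\mathsf J_{m_0}-m_0h)^+\dd\mu.
\]
The functions $\log\mathsf J_m$ are non-negative, integrable and subadditive. By the $L^1$ convergence in Kingman's theorem and \eqref{eq:pesin}, the right hand side is less than $\delta m_0$ for large $m_0$. Let $q_0(P,\cdot)$ be uniform on the cubes of level $s$ meeting $T^{m_0}(\Omega\cap P)$, and arbitrary if this set is empty. For $q\coloneqq q_0^{m/m_0}$ we have $\iota\leq\sum_{i<m/m_0}\log N_{m_0}^{s,s}\circ T^{im_0}$, and the claim follows.
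\end{proof}

\subsection{Sparse families of cubes}
The next lemma says that a small amount of information about an orbit cannot locate a positive proportion of its points. It is the only place where $h>0$ is used.

\begin{lemma}\label{lem:sparse}
Let the positive integers $s,k,\ell,M$ and the finite-valued random variable $W$ on $\Omega$ vary in such a way that
\[
k\to\infty,\qquad k=o(s),\qquad\log M=o(k),\qquad s+H(W)=o(\ell).
\]
Let $\mathcal H(W)$ be a family of cubes of level $s$, determined by $W$, with at most $M$ members in each cube of level $s-k$. Then
\[
\frac1\ell\sum_{t<\ell}\mu\big(\cP_s(T^tx)\in\mathcal H(W(x))\big)\to0.
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$, take $m_0$ from Lemma \ref{lem:fine}(c), and let $m$ be the largest multiple of $m_0$ with $Lm\leq k$. Put $\xi_t\coloneqq\cP_s(T^tx)$, $\zeta_t\coloneqq\cP_{s-k}(T^tx)$ and $G_t\coloneqq\{\xi_t\in\mathcal H(W)\}$. For $m\leq t<\ell$,
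\[
H(\xi_t\mid\xi_{t-m},W)\leq\log2+H(\zeta_t\mid\xi_{t-m})+H(\xi_t\mid\xi_{t-m},\zeta_t,W,\one_{G_t}).
\]
The middle term is $o(m)$ by Lemma \ref{lem:fine}(a). By Gibbs' inequality, the last term is at most the expectation of $-\log p(\xi_t)$ for any sub-probability vector $p$ determined by the conditioning. On $G_t$ we let $p$ give mass $1/M$ to each member of $\mathcal H(W)$ in $\zeta_t$. Off $G_t$ we take $p=q(\xi_{t-m},\cdot)$. Since $\log M=o(m)$, Lemma \ref{lem:fine}(c) yields
\begin{equation}\label{eq:upper}
H(\xi_t\mid\xi_{t-m},W)\leq mh(1-\mu(G_t))+\delta m+o(m).
\end{equation}

On the other hand, if a residue class modulo $m$ has $\ell'$ elements in $[0,\ell)$, then the corresponding $\xi_t$ have joint entropy at least $\ell'h_\mu(T^m,\cP_s)$. We apply the chain rule in each class, add up, and use Lemma \ref{lem:fine}(b):
\[
\sum_{t=m}^{\ell-1}H(\xi_t\mid\xi_{t-m},W)\geq\ell\,h_\mu(T^m,\cP_s)-m\big(H(W)+H(\cP_s)\big)\geq\ell m(h-o(1)).
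\]
Comparison with \eqref{eq:upper} gives $\sum_{t<\ell}\mu(G_t)\leq m+\ell(\delta/h+o(1))$. As $m=o(\ell)$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Sums of rarely positive random variables}

\begin{lemma}\label{lem:poisson}
For all $c\in\mathbb N$ and $\epsilon>0$ there is $C_0$ with the following property. Let $\Gamma\geq2$, $0\leq\beta\leq\Gamma$, $0<\gamma\leq c$ and $a\in\mathbb R$. Let $Z_j$ be finitely many independent non-negative random variables with $\PP(Z_j>0)\leq\Gamma^{-C_0}$. Denote their sum by $Z$ and the number of positive ones by $N$. Then
\[
\PP(Z\succeq a,\ N\leq\beta)\geq\frac1\Gamma\quad\text{implies}\quad\PP(Z\succeq\gamma a)\geq\Gamma^{-C_0}\mathrm e^{-(1+\epsilon)\beta I(\gamma)}.
\]
\end{lemma}

\begin{proof}
We take $C_0$ large. Implied constants depend only on $c$ and $\epsilon$. We may assume $a\geq0$, since otherwise the conclusion is trivial or the hypothesis impossible. There is an integer $k\leq\beta$ with $\PP(Z\succeq a,\,N=k)\geq\Gamma^{-3}$. If $k=0$, then $Z\succeq\gamma a$ on this event and we are done. So let $k\geq1$.

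Put $o_j\coloneqq\PP(Z_j>0)/\PP(Z_j=0)\leq2\Gamma^{-C_0}$ and $\varrho\coloneqq\sum_jo_j$. From $1/\Gamma\leq\PP(N\leq\Gamma)\leq\mathrm e^\Gamma\,\mathbb E\mathrm e^{-N}\leq\mathrm e^{\Gamma-\varrho/4}$ we get $\varrho\leq8\Gamma$. Therefore $\PP(N=0)=\prod_j(1+o_j)^{-1}$ lies between $\mathrm e^{-\varrho}$ and $2\mathrm e^{-\varrho}$.

Consider i.i.d.\ pairs consisting of a label, equal to $j$ with probability $o_j/\varrho$, and a value distributed as $Z_j$ given $Z_j>0$. Let $\Sigma_m$ be the sum of the first $m$ values. For every Borel set $E$,
\begin{equation}\label{eq:labels}
\PP(Z\in E,\ N=m)=\PP(N=0)\,\frac{\varrho^m}{m!}\,\PP(\Sigma_m\in E\text{ and the first $m$ labels are distinct}).
\end{equation}
With $\pi(m)\coloneqq\mathrm e^{-\varrho}\varrho^m/m!$, it follows that $\pi(k)\geq\Gamma^{-4}$ and $\PP(\Sigma_k\succeq a)\geq\Gamma^{-4}$. In particular $\varrho\geq\pi(k)\geq\Gamma^{-4}$.

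For $1\leq r\leq k$, the $k$ sums of $r$ cyclically consecutive terms of $\Sigma_k$ have average $r\Sigma_k/k$, and each is distributed as $\Sigma_r$. Hence $\PP(\Sigma_r\succeq ra/k)\geq\Gamma^{-5}$. Let $m\coloneqq\lceil\gamma k\rceil$ if $\gamma\geq1$ and $m\coloneqq\lfloor\gamma k\rfloor$ otherwise, so that $ma/k\succeq\gamma a$. Splitting $\Sigma_m$ into at most $c$ groups of at most $k$ terms gives $\PP(\Sigma_m\succeq\gamma a)\geq\Gamma^{-5c}$. Two of the first $m$ labels coincide with probability at most $m^2\max_jo_j/\varrho\leq\Gamma^{-5c}/2$. So \eqref{eq:labels} yields
\begin{equation}\label{eq:pim}
\PP(Z\succeq\gamma a)\geq\tfrac12\Gamma^{-5c}\pi(m).
\end{equation}

It remains to estimate $\pi(m)$. Let $\Xi(x)\coloneqq\varrho I(x/\varrho)$. By Stirling's formula, $\Xi(k)\leq-\log\pi(k)\leq4\log\Gamma$ and
\[
-\log\pi(m)=\Xi(m)+O(\log\Gamma)=\Xi(\gamma k)+O(\log\Gamma).
\]
Since $\Xi(k)\geq(\sqrt k-\sqrt\varrho)^2$, we have $|k-\varrho|\leq4\sqrt{\beta\log\Gamma}+4\log\Gamma$. A direct computation and the bound $(\gamma-1)^2\leq2cI(\gamma)$ now give
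\[
\Xi(\gamma k)=\gamma\,\Xi(k)+kI(\gamma)+(\gamma-1)(k-\varrho)\leq(1+\epsilon)\beta I(\gamma)+O(\log\Gamma).
\]
Together with \eqref{eq:pim} this proves the lemma.
\end{proof}

\section{Proofs of main theorems}

\subsection{Decoupling of the blocks}\label{sec:decouple}
Let $(b_n)$ be as in Proposition \ref{prop:amp}. In Sections \ref{sec:decouple}--\ref{sec:amp}, limits are taken as $K\to\infty$ in $\mathcal K$, and a \emph{scale} is an integer $s\in(K,2K]$. Since $\max_s\log b_{n_s}=o(\log K)$, we can choose integers $u,v,w$ depending on $K$ with
\begin{equation}\label{eq:param}
\log\log K+\max_s\log b_{n_s}=o(u),\qquad u=o(v),\qquad v=o(w),\qquad w=o(\log K).
\end{equation}
Then $\omega\coloneqq2^u$ is $K^{o(1)}$, but eventually exceeds every fixed power of $b_{n_s}\log K$.

Fix a scale $s$ and write $n=n_s$ and $\ell=n_{s-w}$. Cubes of levels $s+u$, $s-u$ and $s-v$ are called \emph{cells}, \emph{windows} and \emph{regions}, respectively. The window containing $z$ is $R_s(z)$. For $0\leq j<2^{Dw}$, \emph{block} $j$ is the orbit segment $T^tx$, $j\ell\leq t<(j+1)\ell$. We attach to it three random variables:
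\begin{itemize}
\item $X_j$, the sequence of cubes of level $3K$ visited by the block;
\item $Y_j^R$, for a window $R$, the vector of the numbers of its visits to the cells of $R$;
\item $V_j$, the set of regions that it visits more than $\omega$ times.
\end{itemize}
Both $Y_j^R$ and $V_j$ are functions of $X_j$. We write $Y^R\coloneqq(Y_j^R)_j$. For a family $W=(W_j)_j$ in which each $W_j$ is a function of $X_j$, define
\[
\PP_W^R\coloneqq\mu(Y^R\in\cdot\mid W),\qquad\QQ_W^R\coloneqq\bigotimes_j\mu(Y_j^R\in\cdot\mid W_j),\qquad\Delta_s(R)\coloneqq\int\KL(\PP_W^R\,\|\,\QQ_W^R)\dd\mu.
\]

\begin{lemma}\label{lem:decouple}
One can choose $W$ at every scale such that $W_0=X_0$, each $W_j$ determines $V_j$, $H(W_j)=o(\ell)$ uniformly in $s$ and $j\geq1$, and
\[
\frac1K\sum_s\int_{[0,1)^D}\Delta_s(R_s(z))\dd z\leq K^{-1+o(1)}.
\]
\end{lemma}

\begin{proof}
The numbers $e_r\coloneqq H\big(\bigvee_{t<n_r}T^{-t}\cP_{3K}\big)/n_r$ are non-increasing in $r$, and by \eqref{eq:finite}
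\[
e_{K-w}\leq H(\cP_{3K})/n_{K-w}+H(T^{-1}\cP_{3K}\mid\cP_{3K})=O(1).
\]
Consequently
\begin{equation}\label{eq:tele}
\sum_s(e_{s-w}-e_s)\leq w\,e_{K-w}=O(w).
\end{equation}

Fix $s$. Let $\mathbf P$ be the law of $(X_j)_j$ and $\mathbf Q$ the product of its marginals. Then $\KL(\mathbf P\,\|\,\mathbf Q)=n(e_{s-w}-e_s)$. Put $k\coloneqq\ell\omega^{-3D}$ and choose windows $R_1,\dots,R_k$ independently and uniformly. For $0\leq r\leq k$ define $W^{(r)}$ by
\[
W_0^{(r)}\coloneqq X_0,\qquad W_j^{(r)}\coloneqq(V_j,Y_j^{R_1},\dots,Y_j^{R_r})\quad(j\geq1).
\]
Let $\mathsf D_r$ be the relative entropy of the law of $W^{(r)}$ under $\mathbf P$ with respect to its law under $\mathbf Q$. Then $0\leq\mathsf D_r\leq\KL(\mathbf P\,\|\,\mathbf Q)$. Under $\mathbf Q$, the conditional law of $Y^R$ given $W$ is $\QQ_W^R$. So by the chain rule, $\mathsf D_{r+1}-\mathsf D_r$ is the quantity $\Delta_s(R_{r+1})$ formed with $W=W^{(r)}$.

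Now choose $r$ uniformly from $\{0,\dots,k-1\}$ and let $W=W^{(r)}$. Since $R_{r+1}$ is uniform and independent of $R_1,\dots,R_r$, the expectation of $\int\Delta_s(R_s(z))\dd z$ over all choices is at most
\[
n(e_{s-w}-e_s)/k=2^{Dw}\omega^{3D}(e_{s-w}-e_s).
\]
A random variable $N$ with values in $\mathbb N_0$ has $H(N)\leq1+\mathbb EN$, and a window has $\omega^{2D}$ cells. Hence $H(Y_j^R)\leq\omega^{2D}+\ell\mu(R)$. It follows that $\sum_{i\leq k}H(Y_j^{R_i})$, which does not depend on $j$, has expectation at most $2k\omega^{2D}=2\ell\omega^{-D}$. By Markov's inequality we can fix a choice for which both quantities are at most three times these bounds. The estimate for $\Delta_s$ follows from \eqref{eq:tele} and \eqref{eq:param}.

Finally, $V_j$ consists of at most $\ell/\omega$ out of at most $n$ regions. So $H(V_j)\leq(\ell/\omega)\log(\mathrm e\,2^{Dw}\omega)=o(\ell)$, and $H(W_j)\leq H(V_j)+6\ell\omega^{-D}=o(\ell)$ for $j\geq1$.
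\end{proof}

\subsection{Free blocks and good scales}
We fix $W$ as in Lemma \ref{lem:decouple}. Block $j$ is \emph{free} at the window $R$ if
\[
\mu(Y_j^R\neq0\mid W_j)\leq1/\omega.
\]
A time $t<n$ is \emph{exceptional} for $x$ if its block is not free at the window containing $T^tx$, and the cell containing $T^tx$ is visited at most $\omega$ times during $[0,n)$. Define the measure
\[
\nu_s(A)\coloneqq\frac1n\sum_{t<n}\mu(t\text{ is exceptional and }T^tx\in A).
\]

\begin{lemma}\label{lem:exc}
We have $\frac1K\sum_s\nu_s(\Omega)\to0$.
\end{lemma}

\begin{proof}
Block $0$ contributes at most $2^{-Dw}$ to $\nu_s(\Omega)$. We divide the exceptional times $t$ of a block $j\geq1$ into two kinds, according to whether the region containing $T^tx$ belongs to $V_j$.

\emph{The region is not in $V_j$.} Let $\mathcal H(W_j)$ consist of the windows at which block $j$ is not free and whose region is not in $V_j$. Given $W_j$, the block visits at most $\omega$ windows of such a region. So the numbers $\mu(Y_j^R\neq0\mid W_j)$ add up to at most $\omega$ over the region, and it contains at most $\omega^2$ members of $\mathcal H(W_j)$. By stationarity and \eqref{eq:param}, Lemma \ref{lem:sparse} applies with level $s-u$, $k=v-u$ and $M=\omega^2$. The contribution to $\nu_s(\Omega)$ is therefore $o(1)$, uniformly in $s$.

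\emph{The region is in $V_j$.} Here we average over the scales. Choose $x$ according to $\mu$ and, independently, an integer $\tau$ uniformly from $[0,n_{2K})$. Let $N(s,r)$ be the number of visits of the orbit of $x$ to $\cP_r(T^\tau x)$ during the time interval $[in_s,(i+1)n_s)$ that contains $\tau$. It is non-decreasing in $s$ and non-increasing in $r$. By stationarity, the contribution to $\nu_s(\Omega)$ is at most the probability of
\[
\mathcal E_s\coloneqq\{N(s,s+u)\leq\omega<N(s-w,s-v)\}.
\]
If $\mathcal E_s$ occurs and $u+v\leq s'-s\leq w$, then $N(s'-w,s'-v)\leq N(s,s+u)\leq\omega$, so $\mathcal E_{s'}$ does not occur. Thus at most $u+v$ of any $w$ consecutive events $\mathcal E_s$ occur. Their average probability is $O(v/w)=o(1)$.
\end{proof}

\begin{lemma}\label{lem:good}
There are numbers $\eta_K\to0$ such that for $\lambda$-a.e.\ $z\in[0,1)^D$ and infinitely many $K\in\mathcal K$, at least $K/2$ scales $s$ satisfy the following conditions.
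\begin{enumerate}[label=(G\arabic*)]
\item $\Delta_s(R_s(z))\leq K^{-1+\eta_K}$.
\item $\nu_s(B(z,r))\leq\eta_Kr^D$ for all $r>0$.
\item $B(z,2^{-s+u/2})\subset R_s(z)$.
\item $\mu(P)\leq u\lambda(P)$ for every cell $P\subset R_s(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z$ and $s$ uniformly at random. It suffices to show that each condition fails with probability $o(1)$. Indeed, the set of $z$ with fewer than $K/2$ good scales then has measure $o(1)$, and Fatou's lemma applies.

If $\eta_K\to0$ slowly enough, (G1) is dealt with by Lemma \ref{lem:decouple} and Markov's inequality, and (G2) by Lemma \ref{lem:exc} and the Hardy--Littlewood maximal inequality. Condition (G3) fails with probability $O(2^{-u/2})$.

For (G4), call a dyadic cube $P$ heavy if $\mu(P)>u\lambda(P)$. The maximal heavy cubes are disjoint and have total volume at most $1/u$. If (G4) fails, then either $z$ lies in one of them, or $R_s(z)$ contains one whose level is in $(s-u,s+u]$. A given cube plays the latter role for at most $2u$ scales, and the window then has at most $\omega^{2D}$ times its volume. So (G4) fails with probability at most $1/u+2\omega^{2D}/K=o(1)$.
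\end{proof}

\subsection{Proof of the amplification principle}\label{sec:amp}
\begin{proof}[Proof of Proposition \ref{prop:amp}]
Fix $z$ as in Lemma \ref{lem:good}, and let $K$ run through the values provided there. Nothing so far depends on the data (i)--(iii). Choose a set $\mathcal S_K$ of at least $K/(2w)$ scales that satisfy (G1)--(G4) and are congruent modulo $w$. For $s\in\mathcal S_K$ we work in the window $R=R_s(z)$, and we drop $R$ and the index $n=n_s$ from the notation where possible. All estimates are uniform in $s\in\mathcal S_K$. By (G3) and \eqref{eq:param}, the closures of the sets in $\mathcal A$ lie in $R$ for large $K$.

Let $A'$ be the union of the cells contained in $A$. On each cell let $\varphi_i'$ be the infimum of $\varphi_i$ if $\gamma\geq1$, and its supremum if $\gamma<1$. Call a block \emph{active} if it is free at $R$ and visits $A'$. Let $E_s'$ be the event that
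\begin{itemize}
\item $\sN_n(A')\leq\beta$,
\item the active blocks together make at least $m-\epsilon b$ visits to $A'$, and
\item $\sS_n\varphi_i'\succeq\theta_i$ for some $i$.
\end{itemize}
Define $F_s'$ like $F_n$, with $\varphi_i'$ in place of $\varphi_i$. Then $F_s'\subset F_n$. The event $F_s'$ is determined by $Y$, and $E_s'$ by $(W,Y)$, so both have a probability under $\QQ_W$. Fix $\delta\in(0,1)$ and put $\kappa\coloneqq\epsilon^2/2$. We prove three statements.
\begin{enumerate}[label=(\Alph*)]
\item $\mu(E_n\setminus E_s')=o(1)$.
\item For large $K$ and every value of $W$, if $\QQ_W(E_s')\geq\delta$ then $\QQ_W(F_s')\geq K^{-1+\kappa}$.
\item With $F^K\coloneqq\bigcup_{s\in\mathcal S_K}F_s'$, some $s\in\mathcal S_K$ satisfies $\mu(E_s'\setminus F^K)\leq\delta+o(1)$.
\end{enumerate}
They imply the proposition. For if $\mu(G\cap\{F_n\text{ i.o.}\})=0$, then $\mu(G\cap F^K)\to0$. By (A) and (C) we get $\liminf\mu(G\cap E_n)\leq\delta$, and $\delta$ was arbitrary.

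\emph{Proof of (A).}
The boundary of a convex subset of a ball of radius $r\geq2^{-s}$ meets $O((2^{s+u}r)^{D-1})$ cells. By (G4), the expected number of visits to any one cell of $R$ is at most $u\omega^{-D}$. So the expected number of visits to cells meeting the boundary of some set in $\mathcal A$ is $O(b^{2C}u/\omega)=o(1)$. If there is no such visit, then $\sN_n(A')=\sN_n(A)$ and $\sS_n\varphi_i'=\sS_n\varphi_i$ for all $i$.

On $E_n$ we have $\sN_n(A')\leq\beta\leq\omega$, so every visit to $A'$ by a block that is not active occurs at an exceptional time. By (G2), the expected number of exceptional visits to $A$ is at most $C\eta_Kb$. There are more than $\epsilon b$ of them with probability at most $C\eta_K/\epsilon=o(1)$.

\emph{Proof of (B).}
Fix the value of $W$ and work under the product measure $\QQ_W$. Let $\Gamma\coloneqq2Cb^C/\delta$. There is an index $i$ such that the event $E_{s,i}'$, that $E_s'$ occurs with this index, has probability at least $2/\Gamma$. Let $\mathcal G$ be generated by the variables $Y_j\one_{\{j\text{ is not active}\}}$. With probability at least $1/\Gamma$ we have $\QQ_W(E_{s,i}'\mid\mathcal G)\geq1/\Gamma$. We condition on an atom of $\mathcal G$ where this holds.

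Let $Z_j$ be the contribution of block $j$ to $\sS_n\varphi_i'$ if the block is active, and $0$ otherwise. The conditioning is done block by block, so the $Z_j$ remain independent. For a free block we have $\QQ_W(j\text{ is active})\leq1/\omega$ and $\QQ_W(Y_j=0)\geq1-1/\omega$. Hence each $Z_j$ is positive with conditional probability at most $1/\omega$. We have $\sS_n\varphi_i'=S_0+Z$, where $Z=\sum_jZ_j$ and $S_0$ is constant on the atom.

On $E_{s,i}'$ at most $\beta$ of the $Z_j$ are positive, $Z\succeq\theta_i-S_0$, and $Z\geq m-\epsilon b$ because $\varphi_i'\geq1$ on $A'$. Put
\[
a\coloneqq\max\{\theta_i-S_0,\ m-\epsilon b\}.
\]
If $\gamma<1$, then $a=\theta_i-S_0$, since $E_{s,i}'$ meets the atom. So in both cases $Z\succeq a$ on $E_{s,i}'$, and $Z\succeq\gamma a$ implies
\[
\sS_n\varphi_i'\succeq S_0+a+(\gamma-1)a\succeq\theta_i+(\gamma-1)(m-\epsilon b).
\]
By \eqref{eq:param} we have $1/\omega\leq\Gamma^{-C_0}$ for large $K$, and $\Gamma=K^{o(1)}$. Lemma \ref{lem:poisson} and (iii) give
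\[
\QQ_W(F_s')\geq\Gamma^{-C_0-1}\exp\big(-(1-\epsilon^2)\log\log n\big)=K^{-1+\epsilon^2-o(1)}.
\]

\emph{Proof of (C).}
Let $U_s$ be the event, determined by $W$, that
\[
\QQ_W(E_s')\geq\delta\quad\text{and}\quad\KL(\PP_W\,\|\,\QQ_W)\leq\tfrac14K^{-1+\kappa}.
\]
By (G1), the second condition fails with probability at most $4K^{\eta_K-\kappa}=o(1)$. If only the first fails, then $\mu(E_s'\mid W)\leq\delta+o(1)$ by \eqref{eq:hell}. Therefore
\begin{equation}\label{eq:EU}
\mu(E_s'\setminus U_s)\leq\delta+o(1).
\end{equation}
On $U_s$, (B) and \eqref{eq:hell} give $\mu(F_s'\mid W)\geq\frac14K^{-1+\kappa}$.

Let $F_{<s}'$ be the union of the $F_{s'}'$ with $s'\in\mathcal S_K$ and $s'<s$. These scales have $n_{s'}\leq n_{s-w}=\ell$ and $s'+u\leq3K$. So $F_{<s}'$ is determined by the variable $W_0=X_0$ of scale $s$. It follows that
\[
1\geq\sum_{s\in\mathcal S_K}\mu(F_s'\setminus F_{<s}')\geq\tfrac14K^{-1+\kappa}\sum_{s\in\mathcal S_K}\mu(U_s\setminus F_{<s}').
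\]
Hence some $s\in\mathcal S_K$ has $\mu(U_s\setminus F^K)\leq8wK^{-\kappa}=o(1)$. With \eqref{eq:EU} this proves (C).
\end{proof}

\subsection{Proof of the theorem concerning visits to small sets}\label{sec:pfvisits}
\begin{proof}[Proof of Theorem \ref{thm:visits}]
Take $z$ as in Proposition \ref{prop:amp} with $\mathcal K=\mathbb N$. Replacing $(b_n)$ by a comparable sequence affects only the constants $C$ and $\epsilon$ there, so we may assume $a_n=b_n$. Write $N_n\coloneqq\sN_n(A_n)$. Since $|N_n\circ T-N_n|\leq1$, the upper and lower limits in the theorem are $T$-invariant and hence a.s.\ constant. It is thus enough to prove each bound on a set of positive measure. We use the proposition with $G=\Omega$ and a single pair $(\one_{A_n},\theta_n)$.

(a) Put $r_n\coloneqq\sqrt{2b_n\log\log n}=o(b_n)$ and suppose that the upper limit is less than $1$. Then for large $n$ one of the events $\{0\leq\pm(N_n-b_n)\leq r_n\}$ has measure at least $1/3$. Fix $\rho\in(0,1)$ and, with the corresponding sign, put
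\[
\gamma_n=1\pm\rho r_n/b_n,\qquad\theta_n=b_n,\qquad m_n=b_n-r_n,\qquad\beta_n=b_n+r_n.
\]
Then $\beta_nI(\gamma_n)\sim\rho^2\log\log n$, so (iii) holds for small $\epsilon$. On a set of positive measure we obtain $|N_n-b_n|\geq\rho(1-2\epsilon)r_n$ i.o. As $\rho(1-2\epsilon)$ can be arbitrarily close to $1$, this is a contradiction.

(b) Fix $\gamma_n=\gamma$ with $cI(\gamma)<1$, and let $\epsilon=1/k$ with $k\in\mathbb N$ so large that $(1+\epsilon)cI(\gamma)<1-\epsilon$.

Let $\gamma<1$. Markov's inequality gives $\mu(N_n\leq(1+\epsilon)b_n)\geq1/(k+1)$. So there is $m_n\in[0,b_n]$ with $\mu(m_n\leq N_n\leq m_n+\epsilon b_n)\geq(k+1)^{-2}$. We take $\theta_n=\beta_n=m_n+\epsilon b_n$ and obtain $N_n\leq(\gamma+2\epsilon)b_n$ i.o.\ on a set of positive measure.

Let $\gamma>1$ and $N_n/b_n\to1$ in measure. We take $\theta_n=m_n=(1-\epsilon)b_n$ and $\beta_n=(1+\epsilon)b_n$, and obtain $N_n\geq\gamma(1-2\epsilon)b_n$ i.o.\ on a set of positive measure. In both cases we finish by letting $\epsilon\to0$ and $\gamma\to\gamma_c^\pm$.
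\end{proof}

\subsection{Proofs of the theorems concerning trimmed sums}\label{sec:pftrim}
\begin{proof}[Proof of Theorem \ref{thm:rate}]
We prove the statement with $n$ restricted, in both hypothesis and conclusion, to any set $\mathcal N$ as in Proposition \ref{prop:amp}. Take $z$ as in that proposition and define
\[
M_n(y)\coloneqq\frac{\sN_n(\{\chi>yf_n\})}{b_n},\qquad\Phi_n\coloneqq\frac{\sS_n^{b_n}\chi}{b_nf_n}=\int_0^\infty(M_n(y)-1)^+\dd y.
\]
Regular variation, Karamata's theorem and Potter's bounds \cite[Section 1.5]{BGT} give a constant $C_1$ with
\begin{equation}\label{eq:means}
\int M_n(y)\dd\mu\to y^{-\alpha}\quad(y>0),\qquad\int\!\!\int_0^yM_n(y')\dd y'\dd\mu\leq C_1y^{(1-\alpha)/2}\quad(0<y\leq1),
\end{equation}
the latter for all large $n$. By \eqref{eq:dn}, the numbers $g_n\coloneqq c_n/(b_nf_n)$ are eventually at least some $g>0$.

Suppose that the conclusion fails. By Egorov's theorem there is a set $G$ of measure $p>0$ on which $|\Phi_n/g_n-1|=o(\sigma_n)$ uniformly. Using \eqref{eq:means} and Markov's inequality, choose $0<y_0<1<y_1$ and then $R\geq1$ such that, for large $n$, each of the conditions
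\begin{equation}\label{eq:three}
\int_0^{y_0}M_n(y)\dd y\leq g/2,\qquad M_n(y_1)\leq1,\qquad M_n(y_0)\leq R
\end{equation}
fails with probability at most $p/8$. Put
\[
\zeta\coloneqq\frac{y_0}{8\sqrt R},\qquad L_n\coloneqq\big\lceil C_2b_n^{1/(1-\alpha)}\big\rceil,\qquad\delta_n\coloneqq y_0/L_n.
\]
Since $\sigma_n\geq b_n^{-1/2}$, we can take $C_2$ so large that the condition
\begin{equation}\label{eq:fourth}
\int_0^{\delta_n}M_n(y)\dd y\leq\zeta\sigma_n
\end{equation}
also fails with probability at most $p/8$. Let $G_n$ be the part of $G$ where \eqref{eq:three} and \eqref{eq:fourth} hold, so that $\mu(G_n)\geq p/2$.

For large $n$ we have $\Phi_n>g/2$ on $G_n$, which forces $M_n(y_0)>1$ there. We also have $\Phi_n\leq g/2+Ry_1$ on $G_n$. Hence $(g_n)$ is bounded, and
\begin{equation}\label{eq:close}
|\Phi_n-g_n|\leq\zeta\sigma_n\quad\text{on $G$, for all large }n.
\end{equation}

We now approximate $\Phi_n$ from below by untrimmed sums. For integers $L_n\leq i\leq y_1/\delta_n$ let
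\[
\varphi_{n,i}\coloneqq\frac1{L_n}\sum_{k=1}^i\one_{\{\chi>k\delta_nf_n\}},\qquad\Psi_{n,i}\coloneqq\delta_n\sum_{k=1}^i\big(M_n(k\delta_n)-1\big)=\frac{y_0}{b_n}\sS_n\varphi_{n,i}-i\delta_n.
\]
As $M_n$ is non-increasing, $\Psi_{n,i}\leq\Phi_n$ everywhere. On $G_n$, the largest $i$ with $M_n(i\delta_n)>1$ lies in the stated range. For this $i$, \eqref{eq:fourth} and \eqref{eq:close} give
\begin{equation}\label{eq:source}
\Psi_{n,i}\geq\Phi_n-\int_0^{\delta_n}M_n(y)\dd y\geq g_n-2\zeta\sigma_n.
\end{equation}

We have $\delta_nf_n\to\infty$, since $f_n\geq n/b_n$ eventually. So for large $n$ the level sets above can be identified with convex sets from a decreasing family that is regular at $z$. There are $O(L_n)$ of them, and by \eqref{eq:means} they have measure $O(L_nb_n/n)$. The one for $k=L_n$, which we take as $A_n$, has measure $O(b_n/n)$. Thus (i) and (ii) of Proposition \ref{prop:amp} hold for a suitable $C$. Choose
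\[
\theta_{n,i}=\frac{b_n}{y_0}(g_n-2\zeta\sigma_n+i\delta_n),\quad m_n=b_n,\quad\beta_n=Rb_n,\quad\gamma_n=1+\frac{\sigma_n}{\sqrt R},\quad\epsilon=\frac12.
\]
Then $\beta_nI(\gamma_n)\leq b_n\sigma_n^2/2\leq\frac12\log\log n$, which is (iii). By \eqref{eq:source} and $1<M_n(y_0)\leq R$ we have $G_n\subset E_n$. The proposition therefore yields points of $G$ at which, for infinitely many $n$ and some $i$,
\[
\Phi_n\geq\Psi_{n,i}\geq g_n-2\zeta\sigma_n+\frac{y_0\sigma_n}{2\sqrt R}=g_n+2\zeta\sigma_n.
\]
This contradicts \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
There are $c>0$ and infinitely many $N$ with $b_N\leq c\log\log N$. Let $\mathcal K$ consist of the corresponding numbers $K=\lfloor\log_2N/(2D)\rfloor$. If $K<s\leq2K$, then $\sqrt N\leq n_s\leq N$. By monotonicity, $b_n\leq2c\log\log n$ for large $n\in\mathcal N$. So the preceding proof applies along $\mathcal N$, where $\sigma_n$ is bounded away from zero. It gives $\limsup|\sS_n^{b_n}\chi/c_n-1|>0$ a.s.
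\end{proof}

\subsection{Proofs of the examples}\label{sec:pfex}
\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Cover the manifold by finitely many small open geodesic balls $B_i$, and let $\Sigma$ be the union of their boundaries. By Fubini's theorem, almost every choice of the radii makes $\log\dist(\cdot,\Sigma)$ integrable with respect to $\mu$. On $U_i\coloneqq B_i\setminus\bigcup_{j<i}\overline{B_j}$ let $\psi$ be given by normal coordinates of $B_i$, rescaled and translated so that the images lie in $(0,1)^D$ at positive distance from each other. Let $\Omega$ be the image of the set of points whose orbit avoids $\Sigma$, and consider $\psi T\psi^{-1}$ on $\Omega$.

The map $\psi^{-1}$ is Lipschitz. A path joining two different sets $U_i$ meets $\Sigma$, so $|\psi x-\psi y|\leq C\dist(x,y)/\dist(x,\Sigma)$. We can therefore take $\Lambda(\psi x)=C'/\dist(Tx,\Sigma)$. The derivatives of $\psi$ and $\psi^{-1}$ are bounded, so the Lyapunov exponents are unchanged. Pesin's formula \cite{Pe,Ma} states that the entropy of an ergodic absolutely continuous invariant measure of a $C^2$ diffeomorphism equals the sum of its positive exponents. This is \eqref{eq:pesin}, and Property $\mathfrak E$ follows.

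The function $\dist(\cdot,z)^2$ is smooth near $z$, and its Hessian at $z$ is positive definite in any chart. Hence $\psi$ maps small geodesic balls about $z\notin\Sigma$ to convex sets. They form a regular family whenever $z$ is a Lebesgue point at which the density of $\mu$ is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interval}]
An ergodic measure of positive entropy has no atoms. So $\psi(x)\coloneqq\mu([0,x])$ is continuous and sends $\mu$ to $\lambda$, and the union of its non-trivial fibres is a $\mu$-null set. We discard the points whose forward orbit meets this set, leaves $\bigcup\mathcal I$, or is sent by $\psi$ to an endpoint of a member of $\mathcal J\coloneqq\psi(\mathcal I)$. On the remaining points $\psi$ conjugates $T$ to a map $S$ of a set $\Omega\subset[0,1)$ of full measure. This map preserves $\lambda$ and is strictly monotone on $\Omega\cap J$ for each $J\in\mathcal J$. In particular it is differentiable a.e.

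Extend $S|_{\Omega\cap J}$ monotonically to $J$. Its Stieltjes measure has mass at most $1$. For $x\in J$ let $\Lambda(x)$ be the larger of $1/\dist(x,\partial J)$ and the uncentred maximal function of this measure at $x$. Then $|Sx-Sy|\leq\Lambda(x)|x-y|$ for all $x,y\in\Omega$, and $\lambda(J\cap\{\Lambda>t\})\leq4/t$. Hence
\[
\int\log\Lambda\dd\lambda\leq\sum_{J\in\mathcal J}\lambda(J)\Big(1+\log\frac4{\lambda(J)}\Big)=H_\mu(\mathcal I)+1+\log4<\infty.
\]

To verify \eqref{eq:pesin}, which here is Rokhlin's formula, let $\mathcal B$ be the Borel $\sigma$-algebra and put $v_J(y)\coloneqq\lambda(J\cap S^{-1}[0,y])$. Then $v_J$ is $1$-Lipschitz and $v_J'\circ S=\lambda(J\mid S^{-1}\mathcal B)$. By strict monotonicity, $|v_J(Sx)-v_J(Sy)|=|x-y|$ for $x,y\in\Omega\cap J$. Letting $y\to x$ gives $|S'|=1/\lambda(J\mid S^{-1}\mathcal B)\geq1$ a.e.\ on $J$. The limit in \eqref{eq:pesin} therefore equals
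\[
\int\log|S'|\dd\lambda=H(\mathcal J\mid S^{-1}\mathcal B)\leq h_\lambda(S,\mathcal J)\leq h.
\]
Finally, $\psi$ maps an interval whose closure contains $z$ to an interval $A\subset B(\psi(z),\lambda(A))$. These intervals form a regular family at $\psi(z)$.
\end{proof}

\end{document}
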